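\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Rtrap}{R_{\mathrm{trap}}}
\newcommand{\Rcoll}{R_{\mathrm{coll}}}
\newcommand{\Rglue}{R_{\mathrm{glue}}}

\title{A Short Proof of Trapped Surface Formation from Cauchy Data
in the Massive Einstein--Klein--Gordon System}
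\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2\baselineskip}

\begin{abstract}
We give a short proof of the recent theorems of Yu on the massive
Einstein--Klein--Gordon system. They complete a contracting
Friedmann--Lema\^{i}tre--Robertson--Walker (FLRW) ball to asymptotically flat
Cauchy data which are untrapped, may have arbitrarily small compactness, and
develop trapped surfaces. Our proof rests on two observations. First, the
trapping threshold is given by the conformal lifetime of a universe in which the
scalar field is at some moment replaced by radiation, so thresholds can be
compared by comparing integrands. Second, for strongly negative spatial
curvature one explicit quadratic form in the field is monotone. It controls the
collapse radius, the trapping radius and the curvature blow-up at once.
\end{abstract}

\section{Introduction}\label{sec:introduction}

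We consider a spacetime metric $g$ of signature $(-,+,+,+)$ and a real scalar
field $\phi$ of mass $\mu>0$, subject to the Einstein--Klein--Gordon equations
\begin{equation}\label{eq:ekg}
 \Ric-\tfrac12\Scal_g\,g
 =2\dd\phi\otimes\dd\phi-\bigl(g^{-1}(\dd\phi,\dd\phi)+\mu^2\phi^2\bigr)g,
 \qquad \Box_g\phi=\mu^2\phi .
\end{equation}
Cauchy data on a hypersurface $\Sigma$ with future unit normal $n$ consist of the
induced metric $h$, the tensor $K=\frac12\mathcal L_nh$, and the functions
$\Phi=\phi|_\Sigma$ and $\Pi=n(\phi)$.

Surfaces are smooth, closed, connected, embedded and spacelike. A surface is
\emph{trapped} if both future null expansions $\theta_\pm$ are negative at every
point. A surface in $\Sigma=\R^3$ is \emph{weakly outer trapped} if
$\theta_+\le0$ at every point, where $\theta_+$ refers to the side facing
infinity. Data without such a surface are \emph{untrapped}.

\subsection{Main results}\label{sec:main-results}

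We use the notation of Yu \cite{Yu}. For $\kappa\in\R$, let $S_\kappa$ solve
$S_\kappa''+\kappa S_\kappa=0$ with $S_\kappa(0)=0$ and $S_\kappa'(0)=1$. When
$\kappa>0$ we use it only on $[0,\pi/(2\sqrt\kappa))$. Thus $S_\kappa$ is
increasing and $S_\kappa'=\sqrt{1-\kappa S_\kappa^2}$. For an FLRW solution
\[
 g=-\dd t^2+a(t)^2\bigl(\dd s^2+S_\kappa(s)^2\dd\omega^2\bigr),
 \qquad\phi=\phi(t),
\]
put $H=\dot a/a$ and $E=\dot\phi^2+\mu^2\phi^2$. Then \eqref{eq:ekg} becomes
\begin{equation}\label{eq:flrw}
 \dot a^2+\kappa=\frac{a^2E}3,\qquad
 \ddot a=\frac a3\bigl(\mu^2\phi^2-2\dot\phi^2\bigr),\qquad
 \ddot\phi+3H\dot\phi+\mu^2\phi=0 ,
\end{equation}
where the first equation is a constraint preserved by the other two. Given
$(\Phi_0,\Pi_0)\ne(0,0)$, set $E_0=\Pi_0^2+\mu^2\Phi_0^2$, let $\kappa<E_0/3$,
and take the solution with
\[
 a(0)=1,\qquad \dot a(0)=H_0:=-\sqrt{E_0/3-\kappa},\qquad
 \phi(0)=\Phi_0,\qquad\dot\phi(0)=\Pi_0 .
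\]
Let $[0,T^*)$ be the largest interval on which it exists with $a>0$ and
$\dot a<0$, and let $\eta(t)=\int_0^ta^{-1}\dd\tau$ be the conformal time.

By an \emph{untrapped completion of radius $r_0$} we mean a smooth, complete,
spherically symmetric, untrapped solution of the constraint equations on
$\Sigma=\R^3$ such that, for some $M>0$ and $R_0>r_0$,
\begin{equation}\label{eq:data}
 (h,K,\Phi,\Pi)=
 \begin{cases}
 \bigl((1-\kappa r^2)^{-1}\dd r^2+r^2\dd\omega^2,\ H_0h,\ \Phi_0,\ \Pi_0\bigr),
   &r<r_0,\\[3pt]
 \bigl((1-2M/r)^{-1}\dd r^2+r^2\dd\omega^2,\ 0,\ 0,\ 0\bigr),&r>R_0 .
 \end{cases}
\end{equation}
Such data are those of the FLRW solution on a ball, with $r=S_\kappa(s)$. They
are Schwarzschild near infinity, and hence asymptotically flat. The gluing,
trapping and collapse thresholds of \cite{Yu} are
\begin{align}
 \Rglue&=\min\Bigl\{\sqrt{3/E_0},\ \frac1{\mu|\Phi_0|}\Bigr\}
 \qquad(1/0=\infty),\label{eq:Rglue}\\
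 \Rtrap&=S_\kappa\Bigl(\inf_{0<t<T^*}
 \Bigl[\eta(t)+S_\kappa^{-1}\bigl((\dot a(t)^2+\kappa)^{-1/2}\bigr)\Bigr]\Bigr),
 \label{eq:Rtrap}\\
 \Rcoll&=S_\kappa(\eta_*),\qquad \eta_*=\int_0^{T^*}\frac{\dd t}{a(t)} .
 \label{eq:Rcoll}
\end{align}
The last is defined when $\kappa\le0$ and both $T^*$ and $\eta_*$ are finite. We
prove the three main results of \cite{Yu}, with the same hypotheses, conclusions
and numbering.

\begin{theorem}\label{thm:general}
Let $\mu>0$, $\Pi_0^2>2\mu^2\Phi_0^2$ and $\kappa<E_0/3$. Then $\Rtrap<\Rglue$.
For each $r_0\in(\Rtrap,\Rglue)$ there is an untrapped completion of radius $r_0$
whose maximal Cauchy development contains a trapped surface and is future null
geodesically incomplete.
\end{theorem}

For very negative $\kappa$ the condition on the field relaxes to $\Pi_0\ne0$,
and one also obtains a curvature singularity.

\begin{theorem}\label{thm:negative}
Let $\mu>0$, $\Phi_0\in\R$ and $\Pi_0\ne0$ be fixed. If $-\kappa$ is large
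enough, then $T^*<\infty$, $\eta_*<\infty$, and
\[
 \Rtrap=\Rcoll<\Rglue .
\]
As $\kappa\to-\infty$, $\Rcoll$ tends to $0$ and $\Rglue$ does not change. For
each such $\kappa$ and each $r_0\in(\Rcoll,\Rglue)$ there is an untrapped
completion of radius $r_0$ whose future development contains trapped surfaces.
On its central comoving geodesic, $\Scal_g\to-\infty$ in finite proper time, and
the maximal Cauchy development is future timelike geodesically incomplete.
\end{theorem}

\begin{corollary}[arbitrarily small compactness]\label{cor:small}
For any $\mu>0$, $r_0>0$ and $\delta\in(0,1/2)$, there are data as in
Theorem~\ref{thm:negative}, of radius $r_0$, whose Hawking mass $m$ satisfies
$\sup_\Sigma 2m/r<\delta$. In particular these data develop trapped surfaces.
\end{corollary}

\subsection{Background}\label{sec:background}

The interest of trapped surfaces comes from the incompleteness theorem of Penrose
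\cite{Penrose}. Christodoulou \cite{Chr91} found a criterion for their formation
for a spherically symmetric massless field, and later \cite{Chr09} showed that
they form in vacuum. Both results start from characteristic data. Asymptotically
flat vacuum Cauchy data that develop trapped surfaces were constructed by Li--Yu
\cite{LiYu}, and more recently by Chen--Klainerman \cite{ChenKlainerman}.

Collapse models with a homogeneous core go back to Oppenheimer--Snyder \cite{OS}
for dust. Andr\'easson--Rein \cite{AR} obtained a version for Vlasov matter. The
theorems of Yu \cite{Yu} treat a massive scalar field with no restriction on
$\mu r_0$. That paper is the closest earlier work, and its proof is the only one
of these theorems that we know. It also surveys the literature on massive fields.

\subsection{The method and related arguments}\label{sec:method}

The problem is to compare the three thresholds. In \cite{Yu} this is done by
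differentiating the bracket in \eqref{eq:Rtrap} and excluding interior minima
with a second derivative test (Lemma~4.3 there). It also takes a bootstrap for
$a^3\dot\phi$ (Lemma~4.1) and a separate analysis of the blow-up
(Proposition~3.2). We replace all of these steps by two observations.

The first concerns $N=a^4E/3$, regarded as a function of $a$. The bracket in
\eqref{eq:Rtrap} equals
\[
 \int_0^1\frac{\dd b}{\sqrt{N(\max\{a,b\})-\kappa b^2}},
 \qquad\text{and}\qquad
 \frac{\dd N}{\dd a}=\frac{a^3}3\Scal_g .
\]
The integral decreases when $N$ increases. So the sign of the scalar curvature
decides the comparisons, and Theorem~\ref{thm:general} follows by inspection.
The second observation is that, for fixed $\lambda>0$ and large $-\kappa$, the
quantity
\[
 (2-a)a^6\dot\phi^2-\lambda a^5\phi^2
\]
is nondecreasing in time. This gives a lower bound for $N$, the sign of $\Scal_g$
near the singularity, and its blow-up.

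The remaining ingredients are not new. The construction of the data in
Section~\ref{sec:data} is that of \cite{Yu}, shortened by solving the constraint
with one quadrature. The domain of dependence argument, the upper bound for
$a^6E$, and the evaluation of the integral in \eqref{eq:eta-bound} also follow
\cite{Yu}. The scale factor was used as the independent variable in scalar field
collapse by Giamb\`o \cite{Giambo}, among others. Our integral formula is
motivated by the known fact that the FLRW apparent horizon is null for radiation
and changes character with the sign of the scalar curvature \cite{Faraoni,HCI}.
The monotone quantity expresses, uniformly in $\kappa$, the familiar dominance of
kinetic energy near the singularity \cite{BGKZ,HBLH}.

No result of these papers is assumed. We quote only two standard theorems.
\begin{itemize}
\item[(A)] \emph{Developments} \cite{CBG,CB,Ringstrom}. Smooth data satisfying
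the constraints have a maximal Cauchy development. If $U\subset\Sigma$ is open
and connected, any globally hyperbolic development of the data on $U$ embeds
isometrically into it, preserving $U$, $\phi$ and the time orientation.
\item[(B)] \emph{Penrose's theorem} \cite{Penrose}. A spacetime with a noncompact
Cauchy hypersurface and a trapped surface, in which $\Ric(L,L)\ge0$ for all null
$L$, is future null geodesically incomplete.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:data} builds the untrapped completions.
Section~\ref{sec:flrw} treats the FLRW region and proves the integral formula.
Section~\ref{sec:comparison} contains the proofs of the main results, and
Section~\ref{sec:discussion} records the explicit constants they give.

\section{Untrapped completions of the FLRW ball}\label{sec:data}

With $D$ the connection of $h$, the constraint equations for \eqref{eq:ekg} are
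\[
 \Scal_h+(\tr K)^2-|K|^2=2\bigl(\Pi^2+|D\Phi|^2+\mu^2\Phi^2\bigr),
 \qquad
 D^jK_{ij}-D_i\tr K=2\Pi D_i\Phi .
\]
Take $h=B^2\dd r^2+r^2\dd\omega^2$ and $K^i{}_j=\operatorname{diag}(q,v,v)$,
where $B>0$, $q$, $v$, $\Phi$, $\Pi$ are functions of $r$. Then
\begin{gather*}
 \Scal_h=\frac2{r^2}(r-rB^{-2})',\qquad
 (\tr K)^2-|K|^2=4qv+2v^2,\\
 D^jK_{rj}-D_r\tr K=\frac2r(q-v)-2v' ,
\end{gather*}
and the angular momentum constraints are trivial. The radial one reads
\begin{equation}\label{eq:q}
 q=(rv)'+r\Pi\Phi' .
\end{equation}
The Hawking mass is $m=\frac r2(1-B^{-2}+r^2v^2)$. In terms of $w=r-2m$ and
$\psi=\Pi-rv\Phi'$ we have
\begin{equation}\label{eq:B-Pi}
 B^{-2}=\frac wr+r^2v^2,\qquad \Pi=\psi+rv\Phi' .
\end{equation}
Multiply the Hamiltonian constraint by $r^2/2$ and insert \eqref{eq:q}. The left
side becomes $1-w'+2r^3v\Pi\Phi'$, and the right side is
$r^2(\Pi^2+r^2v^2\Phi'^2+\mu^2\Phi^2)+r\Phi'^2w$. The constraint is therefore the
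linear equation
\begin{equation}\label{eq:w}
 w'+r\Phi'^2w=1-r^2(\psi^2+\mu^2\Phi^2).
\end{equation}
So $\psi$, $\Phi$ and $v$ may be chosen freely. Any positive solution $w$ of
\eqref{eq:w} then gives a solution of the constraints through \eqref{eq:B-Pi}
and \eqref{eq:q}.

\begin{proposition}\label{prop:completion}
If $0<r_0<R_0<\Rglue$, there is an untrapped completion of radius $r_0$
satisfying \eqref{eq:data} with this $R_0$. When $\Phi_0=0$ it has
$2m/r\le\Pi_0^2R_0^2/3$ everywhere.
\end{proposition}

\begin{proof}
Fix $r_1\in(r_0,R_0)$ and smooth functions $\alpha,\beta\colon[0,\infty)\to[0,1]$
such that $\alpha=1$ on $[0,r_0]$, $\alpha=0$ on $[r_1,\infty)$, $\beta=1$ on
$[0,r_1]$, and $\beta=0$ on $[R_0,\infty)$. Put
\[
 \psi=\Pi_0\alpha,\qquad \Phi=\Phi_0\beta,\qquad v=H_0\beta,\qquad
 F(r)=\int_0^r\rho\,\Phi'^2\dd\rho ,
\]
and solve \eqref{eq:w} by
\[
 w(r)=e^{-F(r)}\int_0^re^{F}\bigl(1-\rho^2(\psi^2+\mu^2\Phi^2)\bigr)\dd\rho .
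\]
For $0<r\le r_1$ we have $F=0$, so the integral is at least $r-E_0r^3/3>0$. For
$\rho\ge r_1$ the integrand is positive, since $\psi=0$ and
$\mu\rho|\Phi|\le\mu R_0|\Phi_0|<1$. Hence $w>0$ for all $r>0$.

By \eqref{eq:w}, $2m'=r^2(\psi^2+\mu^2\Phi^2)+r\Phi'^2w\ge0$. For $r\le r_0$
this gives $2m=E_0r^3/3$, so $B^{-2}=1-\kappa r^2$ and $q=v=H_0$. For $r\ge R_0$
it shows that $m$ is a constant $M>0$, while $q=v=\Phi=\Pi=0$. Thus
\eqref{eq:data} holds, and the data are smooth and complete on $\R^3$. If
$\Phi_0=0$, then $2m=\int_0^r\rho^2\psi^2\dd\rho\le\Pi_0^2R_0^2r/3$.

Finally, $w>0$ means $B^{-1}>r|v|$, so every centered sphere has
$\theta_+=2(v+1/(rB))>0$. Let $\Gamma\subset\Sigma$ be any closed surface, and
let $x\in\Gamma$ maximize $r|_\Gamma$. Then $\Gamma$ touches the centered sphere
through $x$ from the inside, with the same outward normal. By the comparison
principle, the mean curvature of $\Gamma$ at $x$ is at least that of the sphere.
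The expansion $\theta_+$ is the mean curvature plus the trace of $K$ on the
tangent plane, and the two tangent planes agree. Hence $\theta_+>0$ for $\Gamma$
at $x$, and $\Gamma$ is not weakly outer trapped.
\end{proof}

\section{Trapped surfaces in the FLRW region}\label{sec:flrw}

On $[0,T^*)$ the scale factor decreases from $1$ to a limit $a_*\ge0$, so we may
use $a\in(a_*,1]$ as the independent variable. The last equation of
\eqref{eq:flrw} and the trace of \eqref{eq:ekg} give
\begin{equation}\label{eq:E-Scal}
 \dot E=-6H\dot\phi^2\ge0,\qquad \Scal_g=4\mu^2\phi^2-2\dot\phi^2 .
\end{equation}
In particular $N(a):=a^4E/3$ is positive. By \eqref{eq:flrw} and
\eqref{eq:E-Scal},
\begin{equation}\label{eq:N}
 \frac{\dd\eta}{\dd a}=\frac1{a\dot a}=-\frac1{\sqrt{N(a)-\kappa a^2}},
 \qquad
 \frac{\dd N}{\dd a}=\frac{a^3}3\bigl(4E-6\dot\phi^2\bigr)=\frac{a^3}3\Scal_g .
\end{equation}
Denote the bracket in \eqref{eq:Rtrap} by $\sigma(a)$. Since
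$\dot a^2+\kappa=N/a^2$, we have
\begin{equation}\label{eq:sigma}
 \sigma(a)=\eta+S_\kappa^{-1}\Bigl(\frac a{\sqrt{N(a)}}\Bigr),\qquad
 \Rtrap=S_\kappa\Bigl(\inf_{a_*<a<1}\sigma(a)\Bigr).
\end{equation}
By continuity the infimum is at most $\sigma(1)=S_\kappa^{-1}(\sqrt{3/E_0})$, so
it lies in the domain of $S_\kappa$ also when $\kappa>0$.

\begin{lemma}\label{lem:radiation}
For every $\kappa<E_0/3$ and $a\in(a_*,1]$,
\begin{equation}\label{eq:radiation}
 \sigma(a)=\int_0^1\frac{\dd b}{\sqrt{N(\max\{a,b\})-\kappa b^2}} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:N}, the integral over $[a,1]$ is $\eta$. On $[0,a]$, the
substitution $b=\sqrt{N(a)}\,y$ gives
\[
 \int_0^a\frac{\dd b}{\sqrt{N(a)-\kappa b^2}}
 =\int_0^{a/\sqrt{N(a)}}\frac{\dd y}{\sqrt{1-\kappa y^2}}
 =S_\kappa^{-1}\Bigl(\frac a{\sqrt{N(a)}}\Bigr).\qedhere
\]
\end{proof}

For radiation $N$ is constant. So $\sigma(a)$ is the conformal time of collapse
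of a universe that follows our solution down to the scale factor $a$ and
continues as radiation.

Now take an untrapped completion of radius $r_0=S_\kappa(s_0)$. Causal curves of
the FLRW metric satisfy $|\dd s|\le|\dd\eta|$. Hence, for small $\varepsilon>0$,
the region $\{-\varepsilon<t<T^*,\ s+|\eta(t)|<s_0\}$ is a globally hyperbolic
development of the ball $\{r<r_0\}$. By (A), its future part
\[
 \W=\{0\le t<T^*,\ s+\eta(t)<s_0\}
\]
is contained in the maximal Cauchy development of the completion.

\begin{proposition}\label{prop:trapped}
If $r_0>\Rtrap$, then $\W$ contains a trapped sphere. The maximal Cauchy
development is then future null geodesically incomplete.
\end{proposition}

\begin{proof}
The centered sphere at $(t,s)$ has $\theta_\pm=2a^{-1}(\dot a\pm
S_\kappa'/S_\kappa)$. As $\dot a<0$, it is trapped exactly when
$\dot a^2S_\kappa^2>1-\kappa S_\kappa^2$, that is, when $s+\eta>\sigma(a)$. By
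\eqref{eq:sigma} there is a time $t\in(0,T^*)$ with $\sigma(a(t))<s_0$. Any $s$
with $\sigma(a(t))<s+\eta(t)<s_0$ gives a trapped sphere in $\W$. Since
\eqref{eq:ekg} gives $\Ric(L,L)=2(L\phi)^2\ge0$ for null $L$, (B) applies.
\end{proof}

\section{Comparison of the thresholds}\label{sec:comparison}

By Propositions~\ref{prop:completion} and~\ref{prop:trapped}, every
$r_0\in(\Rtrap,\Rglue)$ is the radius of an untrapped completion whose
development has a trapped surface and is future null geodesically incomplete.
It remains to compare the thresholds and, for Theorem~\ref{thm:negative}, to
show that the curvature blows up.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The hypothesis gives $E_0>3\mu^2\Phi_0^2$, so
$\Rglue=\sqrt{3/E_0}=S_\kappa(\sigma(1))$. It also gives $\Scal_g<0$ at $t=0$.
By \eqref{eq:N} there is then an $a<1$ with $N>N(1)$ on $[a,1)$. Comparing the
integrands in \eqref{eq:radiation}, we get $\sigma(a)<\sigma(1)$. Hence
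$\Rtrap<\Rglue$.
\end{proof}

For Theorem~\ref{thm:negative}, write $\kappa=-A^2$ with $A>0$, so that
$S_\kappa(s)=A^{-1}\sinh(As)$. Since $\Pi_0\ne0$, we can fix $\lambda>0$,
independent of $A$, such that
\[
 Q_0:=\Pi_0^2-\lambda\Phi_0^2>0 .
\]

\begin{lemma}\label{lem:monotone}
If $A\sqrt{5\lambda}\ge\mu^2+\lambda$, then $T^*\le1/A$ and $a_*=0$, and on
$[0,T^*)$
\begin{equation}\label{eq:bounds}
 E\le\frac{E_0}{a^6},\qquad
 2\dot\phi^2\ge\frac{Q_0}{a^6}+\frac{\lambda\phi^2}a .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:flrw}, $\dot a=-\sqrt{A^2+a^2E/3}\le-A$, so $T^*\le1/A$. By
\eqref{eq:E-Scal}, $\frac{\dd}{\dd t}(a^6E)=6\mu^2a^6H\phi^2\le0$, which is the
first bound. If $a_*$ were positive, $(a,\dot a,\phi,\dot\phi)$ would therefore
stay in a compact subset of $\{a>0,\ \dot a<0\}$. The solution would continue in
this open set beyond $T^*$, which is impossible. So $a_*=0$.

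Let $p=a^3\dot\phi$, so that $\dot p=-\mu^2a^3\phi$, and let
$Q=(2-a)p^2-\lambda a^5\phi^2$. Using $|\dot a|\ge A$ and $0<a(2-a)\le1$, we find
\begin{align*}
 \dot Q&=|\dot a|\bigl(p^2+5\lambda a^4\phi^2\bigr)
   -2\bigl(a(2-a)\mu^2+\lambda\bigr)a^2\phi\,p\\
 &\ge2\bigl(A\sqrt{5\lambda}-\mu^2-\lambda\bigr)\,|a^2\phi\,p|\ \ge\ 0 .
\end{align*}
Hence $2p^2-\lambda a^5\phi^2\ge Q\ge Q(0)=Q_0$. Dividing by $a^6$ gives the
second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $A$ be as in Lemma~\ref{lem:monotone}. The constants $c=\sqrt{Q_0/6}$ and
$a_1=\min\{1,\lambda/(4\mu^2)\}$ do not depend on $A$. By \eqref{eq:bounds} and
\eqref{eq:E-Scal},
\begin{equation}\label{eq:key}
 \frac{c^2}{a^2}\le N(a)\le\frac{E_0}{3a^2}\quad(0<a\le1),\qquad
 \Scal_g\le-\frac{Q_0}{a^6}\quad(0<a\le a_1).
\end{equation}

\emph{The collapse radius.} By \eqref{eq:N} and the lower bound for $N$,
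\begin{equation}\label{eq:eta-bound}
 \eta_*=\int_0^1\frac{\dd b}{\sqrt{N(b)+A^2b^2}}
 \le\int_0^1\frac{b\dd b}{\sqrt{c^2+A^2b^4}}
 =\frac1{2A}\operatorname{arsinh}\frac Ac<\infty .
\end{equation}
Since $2\sinh^2x\le\sinh2x$ for $x\ge0$, this yields
\begin{equation}\label{eq:Rcoll-bound}
 \Rcoll^2\le\frac1{2Ac}\longrightarrow0\qquad(A\to\infty).
\end{equation}
The radius $\Rglue$ does not involve $\kappa$, so $\Rcoll<\Rglue$ for large $A$.

\emph{The trapping radius.} By \eqref{eq:radiation} and the equality in
\eqref{eq:eta-bound},
\[
 \sigma(a)-\eta_*=\int_0^a\Bigl(\frac1{\sqrt{N(a)+A^2b^2}}
 -\frac1{\sqrt{N(b)+A^2b^2}}\Bigr)\dd b .
\]
On $(0,a_1]$ the function $N$ is decreasing, by \eqref{eq:N} and \eqref{eq:key}.
For $a\le a_1$ we therefore have
\[
 0\le\sigma(a)-\eta_*\le\frac a{\sqrt{N(a)}}\le\frac{a^2}c .
\]
For $a_1<a<1$, \eqref{eq:sigma} and \eqref{eq:key} give
$S_\kappa(\sigma(a))\ge a/\sqrt{N(a)}\ge a_1^2\sqrt{3/E_0}$, and this exceeds
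$\Rcoll=S_\kappa(\eta_*)$ for large $A$. Thus $\inf\sigma=\eta_*$, that is,
$\Rtrap=\Rcoll$.

\emph{The singularity.} Let $\Rcoll<r_0<\Rglue$, and take the completion from
Proposition~\ref{prop:completion}. Proposition~\ref{prop:trapped} gives trapped
surfaces. Since $s_0>\eta_*$, the central geodesic $\{s=0,\ 0\le t<T^*\}$ lies in
$\W$. Its length is $T^*\le1/A$, and along it $\Scal_g\to-\infty$, by
\eqref{eq:key} and $a_*=0$. It cannot be prolonged in a smooth spacetime, so the
development is future timelike geodesically incomplete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Take $\Phi_0=0$, $\Pi_0=\sqrt\delta/(2r_0)$ and $R_0=2r_0$. Then
$R_0<\sqrt3/\Pi_0=\Rglue$. Choose $\kappa$ so negative that
Theorem~\ref{thm:negative} applies and $\Rcoll<r_0$. The completion from
Proposition~\ref{prop:completion} has all the properties in that theorem, and it
satisfies $2m/r\le\Pi_0^2R_0^2/3=\delta/3$.
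\end{proof}

\section{Discussion}\label{sec:discussion}

The proof says how negative $\kappa=-A^2$ has to be.
Theorem~\ref{thm:negative} holds as soon as
\[
 A\ge\frac{\mu^2+\lambda}{\sqrt{5\lambda}},\qquad
 \frac1{2Ac}<\min\Bigl\{\Rglue^2,\ \frac{3a_1^4}{E_0}\Bigr\}.
\]
If $\Pi_0^2>4\mu^2\Phi_0^2$, we may take $\lambda=4\mu^2$. Then $a_1=1$, the
range $a_1<a<1$ is empty, and $\Rtrap=\Rcoll$ for every $\kappa\le-5\mu^2/4$. For
the data in the proof of Corollary~\ref{cor:small}, \eqref{eq:Rcoll-bound} then
shows that any $\kappa$ with
\[
 -\kappa>\max\Bigl\{\frac{5\mu^2}4,\ \frac6{\delta r_0^2}\Bigr\}
\]
will do.

Formula \eqref{eq:radiation} uses only the Friedmann equation, and the identity
$\dd N/\dd a=a^3\Scal_g/3$ holds for every FLRW metric if $N$ is defined as
$a^2(\dot a^2+\kappa)$. So for any homogeneous matter of positive energy density,
negative scalar curvature at $t=0$ makes $\Rtrap$ smaller than the initial radius
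of the apparent horizon. For other matter models, what remains to be supplied is
an untrapped completion of the ball.

\end{document}
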